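# A short proof that linearizers have spiders' webs, and a web without doughnuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a linearizer of a uniformly quasiregular map of $\mathbb R^3$ whose Julia set is a Cantor set. The main theorem of Fletcher and Stoertz's *Spiders' webs of doughnuts* says that the fast escaping set $A(L)$ is a spider's web. We give a short proof, valid in every dimension, which replaces their five technical lemmas by one estimate. Their theorem also asserts that $A(L)$ contains copies of the surfaces in a defining sequence of the Julia set. We show that the web contains continua lying between such surfaces, and that the assertion as stated is false: there is an example in which $A(L)$ contains no closed surface.

## 1. Introduction

### Definitions

Write $B(x,r)$ for an open ball, and $B(r)=B(0,r)$. A map $f:\mathbb R^n\to\mathbb R^n$ is *uniformly quasiregular* (uqr) if all its iterates are $K$-quasiregular for one $K$. Its Julia set $J(f)$ is the set where the iterates are not normal. For any map $f$, put $I(f)=\{x:f^k(x)\to\infty\}$.

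Let $x_0$ be a repelling fixed point of a uqr map $f$, and let $\varphi$ be a generalized derivative of $f$ at $x_0$ [HMM]. We use only the following properties of $\varphi$: it is a uniformly quasiconformal homeomorphism of $\mathbb R^n$, it fixes $0$, and $\varphi^k(x)\to\infty$ for $x\ne0$. A *linearizer* is a quasiregular map $L:\mathbb R^n\to\mathbb R^n$ of transcendental type such that
$$f\circ L=L\circ\varphi ,$$
with $L(0)=x_0$ and $L$ injective near $0$. The last two conditions will matter only for the statement about handlebodies.

Let $M(r)=\max_{|x|=r}|L(x)|$, with iterates $M^j$. For large $r$ put
$$A_r(L)=\{x:|L^j(x)|\ge M^j(r)\text{ for all }j\ge0\},\qquad A(L)=\bigcup_{p\ge0}L^{-p}(A_r(L)).$$
The *fast escaping set* $A(L)$ does not depend on $r$.

A *spider's web* is a connected set that contains the boundaries of an increasing sequence of bounded topologically convex domains exhausting $\mathbb R^n$. Here *topologically convex* means that the complement has no bounded component.

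A *defining sequence* for a Cantor set $J\subset\mathbb R^3$ is a sequence $(M_i)$ of finite disjoint unions of handlebodies with $M_{i+1}\subset\operatorname{int}M_i$ and $\bigcap M_i=J$. Write $M_i^{x_0}$ for the component of $M_i$ containing $x_0$.

### Previous results

Mihaljević-Brandt and Peter [MP] proved that $A(L)$ is a spider's web when $f$ is a complex polynomial and $\{x_0\}$ is a component of $J(f)$; see also the survey [BR, Theorem 7.39]. Fletcher [F] treated uqr maps with a tame Cantor Julia set and $\varphi(x)=2x$. The main theorem of Fletcher and Stoertz [FS, Theorem 1.2] makes two assertions about every non-injective uqr map of $\mathbb R^3$ with Cantor Julia set, and every linearizer $L$:

* **(A)** $A(L)$ is a spider's web.
* **(B)** For every defining sequence of $J(f)$ and all large $i$, the set $A(L)$ contains continua homeomorphic to $\partial M_i^{x_0}$.

I know of no other proof of (A) in this generality. Maps with Cantor Julia sets were constructed in $\mathbb R^3$ by Fletcher and Wu [FW], and in every dimension $n\ge 3$ by Nicks [N].

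### Results

**Theorem 1.** *Let $n\ge2$, and let $f:\mathbb R^n\to\mathbb R^n$ be a non-injective uqr map whose Julia set is a Cantor set. Let $L$ be any linearizer at a repelling fixed point $x_0$. Then $A(L)$ is a spider's web.*

*More precisely, there is $c>1$ such that for all large $r$ there is an open set $\Omega(r)$ with*
$$B(r)\subset\Omega(r),\qquad \overline{\Omega(r)}\subset B(r^c),\qquad |L|>M(r)^c\ \text{ on }\partial\Omega(r),\tag{1}$$
*and $A_r(L)\cap\Omega(r)$ contains a continuum separating $B(r)$ from $\infty$.*

*If $n=3$ and $(M_i)$ is a defining sequence for $J(f)$, then for each large $i$ we can choose all the sets $\overline{\Omega(r)}$ homeomorphic to $M_i^{x_0}$.*

Thus on every large scale $A(L)$ contains a continuum lying between two copies of $\partial M_i^{x_0}$, namely $\partial\Omega(r^{1/c})$ and $\partial\Omega(r)$.

This includes what the argument in [FS] establishes towards (B). That argument produces copies $\Gamma_j$ of $\partial M_i^{x_0}$ such that $L(\Gamma_j)$ lies outside $\Gamma_{j+1}$. This controls only one step of an orbit and does not imply $\Gamma_j\subset A(L)$. I do not prove (B) as stated, because it is false.

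**Theorem 2.** *There is a uqr map of $\mathbb R^3$ whose Julia set is an Antoine necklace, and which has a linearizer $\widetilde L$ such that $I(\widetilde L)$ contains no topologically embedded closed surface. Since $A(\widetilde L)\subset I(\widetilde L)$, assertion (B) and [FS, Corollary 1.4] fail.*

### What is simpler

The proof in [FS] has four parts:

* It controls $\varphi$ by rescaling and a normal family argument in the space of generalized derivatives (Lemmas 2.6 and 2.7).
* It proves two regularity estimates for $M(r)$ (Lemmas 4.1 and 4.2).
* It compares minimum and maximum moduli by counting entry and exit times in annuli (Lemma 4.3).
* It applies a criterion from [BDF].

We keep the idea of [MP] of pushing a small separating set outwards by $\varphi$. We observe that on its $k$-th image, both $\log|x|$ and $\log\log|L(x)|$ are comparable to $k$. This one estimate replaces all five lemmas, and the values of its constants play no role. We also prove in a few lines the part of the criterion that we need, which is due to Rippon and Stallard [RS, Theorem 8.1] (see [BDF, Proposition 6.5]).

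Section 2 is the whole proof of Theorem 1. Section 3 serves only to show that (B) is false.

## 2. Proof of Theorem 1

We use four general facts, all of which are also used in [FS].

* **(Q1)** Non-constant quasiregular maps are open and discrete [R, Theorem I.4.1]. In particular $L$ satisfies the maximum principle, and $|x|<r$ implies $|L(x)|<M(r)$.
* **(Q2)** For each $n$ and $K$ there is an increasing homeomorphism $\eta$ of $[0,\infty)$ such that every $K$-quasiconformal map $g$ of $\mathbb R^n$ fixing $0$ satisfies $|g(x)|\le\eta(|x|/|x'|)\,|g(x')|$ for $x'\neq0$ [H, Theorem 11.14].
* **(Q3)** If $g$ is $K$-quasiregular, of polynomial type and of degree $d$, then for some $C$ and all large $|y|$,
$$C^{-1}|y|^{(d/K)^{1/(n-1)}}\le|g(y)|\le C|y|^{(dK)^{1/(n-1)}}.$$
This is [R, Theorem III.4.7], applied at $\infty$.
* **(Q4)** For every quasiregular map of transcendental type, all components of the fast escaping set are unbounded [BDF, Theorem 1.2].

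### Step 0. Set-up

The map $f$ is of polynomial type. Otherwise, by Rickman's big Picard theorem [R, §IV.2], some point of the infinite set $J(f)$ would have an unbounded set of preimages, all lying in the compact set $J(f)$.

Fix a unit vector $v$, and take $\eta$ from (Q2) for all iterates of $\varphi$. Replacing $f,\varphi$ by $f^N,\varphi^N$ does not change $L$ or $J(f)$. So, using (Q3), we may assume that there are $C,R_0>1$ with
$$\eta(1/|\varphi(v)|)\le\tfrac12,\qquad |y|^2\le|f(y)|\le|y|^C\quad\text{for }|y|>R_0.\tag{2}$$

By (2), $I(f)$ is the increasing union of the open sets $\{|f^k|>R_0\}$. A point of $\partial I(f)$ has a bounded orbit and is a limit of escaping points, so it lies in $J(f)$. A Cantor set does not separate $\mathbb R^n$ [HW, Theorem IV 4]. Hence $\mathbb R^n\setminus J(f)\subset I(f)$.

Since $L$ is discrete, the closed set $L^{-1}(J(f))$ is totally disconnected. So $0$ has a bounded open neighbourhood $D$ whose boundary misses this set. Then
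$$L(\partial D)\subset I(f).\tag{3}$$

### Step 1. The estimate

Apply (Q2) to $\varphi^k$ and the points $v,\varphi(v)$, in both orders. This gives
$$2\le \frac{|\varphi^{k+1}(v)|}{|\varphi^k(v)|}\le\eta(|\varphi(v)|).$$
By (Q2) again, $|\varphi^k(x)|$ is comparable to $|\varphi^k(v)|$, uniformly in $k$ and $x\in\partial D$. So $\log|\varphi^k|$ is comparable to $k$ on $\partial D$ for large $k$.

By (3), some iterate of $f$ takes the compact set $L(\partial D)$ into $\{|y|>R_0\}$. By (2), each further application of $f$ increases $\log\log|y|$ by an amount between $\log2$ and $\log C$.

Since $L\circ\varphi^k=f^k\circ L$, there are therefore $0<a<b$ such that, for all large $k$,
$$ak<\log|x|<bk\quad\text{and}\quad ak<\log\log|L(x)|<bk\qquad\text{for }x\in\varphi^k(\partial D).$$
For large $t$ put $D(t)=\varphi^k(D)$, where $k=\lceil(\log t)/a\rceil$. With $\beta=2b/a$ we obtain
$$t<|x|<t^\beta\quad\text{and}\quad t<\log|L(x)|<t^\beta\qquad\text{for }x\in\partial D(t).\tag{4}$$

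The set $D(t)$ is bounded and contains $0$. So (4) gives $B(t)\subset D(t)$ and $\overline{D(t)}\subset B(t^\beta)$. The maximum principle then gives $\log M(t)\le t^\beta$.

Set $\Omega(r)=D(r^{\beta+1})$ and $c=\beta(\beta+1)$. The two inclusions in (1) hold. For large $r$, on $\partial\Omega(r)$ we have
$$\log|L|>r^{\beta+1}>c\,r^\beta\ge c\log M(r).$$
This proves (1).

### Step 2. A compact set with fast escaping boundary

Fix a large $r$. Put $r_j=M^j(r)$ and $\Omega_j=\Omega(r_j)$, and define
$$P=\{x:L^j(x)\in\overline{\Omega_j}\text{ for all }j\ge0\}.$$
This set is compact, and it contains $B(r)$ because $L(B(r_j))\subset B(r_{j+1})$. By (1), $L(\partial\Omega_j)$ misses $\overline{\Omega_{j+1}}$. Hence every $x\in P$ satisfies $L^j(x)\in\Omega_j$ for all $j$.

Suppose that $x\in P\setminus A_r(L)$. Then for some $p$,
$$|L^p(x)|<r_p\qquad\text{and}\qquad L^j(x)\in\Omega_j\quad(0\le j<p).$$
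These finitely many conditions are open. They imply membership of $P$, because the first gives $|L^j(x)|<r_j$ for all $j\ge p$. So $x$ is an interior point of $P$. We conclude that
$$\partial P\subset A_r(L)\cap\Omega(r).$$

### Step 3. The web

Let $P_0$ be the component of $\operatorname{int}P$ containing $B(r)$. Let $Z$ be the unbounded component of $\mathbb R^n\setminus P_0$, and put $G(r)=\mathbb R^n\setminus Z$. This is a topologically convex domain with
$$B(r)\subset G(r)\subset B(r^c),\qquad \partial G(r)\subset\partial P_0\subset\partial P\subset A(L).$$
The closed connected sets $\overline{G(r)}$ and $Z$ cover $\mathbb R^n$. Their intersection $\partial G(r)$ is therefore connected, since $\mathbb R^n$ is unicoherent. It is the continuum required in the theorem.

Any two points of $A(L)$ lie in some $G(r)$. By (Q4), their components in $A(L)$ both meet $\partial G(r)$. So $A(L)$ is connected. The domains $G(r)\subset G(r^c)\subset G(r^{c^2})\subset\cdots$ show that it is a spider's web.

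Finally, let $(M_i)$ be a defining sequence, and let $L$ be injective on an open neighbourhood $U$ of $0$. The intersection $\bigcap_iM_i^{x_0}$ is a connected subset of $J(f)$, so it equals $\{x_0\}$. Hence $M_i^{x_0}\subset L(U)$ for large $i$. As $\partial M_i^{x_0}$ misses $J(f)$, we may take $D=(L|_U)^{-1}(\operatorname{int}M_i^{x_0})$ in Step 0. Each $\overline{\Omega(r)}$ then has the form $\varphi^k(\overline D)$, and so is homeomorphic to $M_i^{x_0}$. ∎

**Remark.** For $f$ of polynomial type, the Cantor hypothesis entered the proof of (A) only through (3). So the proof also applies whenever $\{x_0\}$ is a component of $\mathbb R^n\setminus I(f)$. This includes the result of [MP] quoted above.

## 3. Proof of Theorem 2

A surface needs a handle in order to separate an Antoine necklace. We arrange that the non-escaping set of the linearizer contains infinitely many unbounded necklaces, lying in disjoint open cells. A forward image of an escaping surface would then separate more of them than it has handles.

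### 3.1. The Fletcher–Wu map

We start from the uqr map $f$ of [FW, §§3.2–5], of large degree $m=d^2$. Write $J=J(f)$ and $Q=\{2\le|y|\le2^d\}$, and let $B_f$ be the branch set. The construction has the following properties.

* **(F1)** There is a round solid torus $T\subset B(2)$. Its interior contains a closed chain of disjoint solid tori $T_j=\phi_j(T)$, $1\le j\le m$, which runs once around $T$ and whose consecutive members form Hopf links. The $\phi_j$ are sense-preserving similarities of ratio $4/m$. We have $f^{-1}(T)=\bigcup T_j$ and $f=\phi_j^{-1}$ on $T_j$. The set $J=\bigcap f^{-k}(T)$ is Antoine's necklace. It has zero area (two-dimensional Hausdorff measure), since $m(4/m)^2<1$.
* **(F2)** We have $f^{-1}(\overline{B(2)})=T$ and $f(\overline{B(2)}\setminus\operatorname{int}T)=Q$. On $\overline{B(2)}$, the map $f$ is assembled from finitely many branched covers that are piecewise linear in bi-Lipschitz coordinates. Thus $B_f\cap\overline{B(2)}$ lies in finitely many rectifiable curves. On bounded sets $f$ has bounded length distortion (BLD).
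* **(F3)** Outside $B(2)$, $f$ is Mayer's power map [Ma]: $f(t\theta)=t^dp(\theta)$ for $t\ge2$ and $\theta\in S^2$. Under a bi-Lipschitz identification of $S^2$ with the flat pillow $(\mathbb R^2/\mathbb Z^2)/\{\pm1\}$, the map $p$ is multiplication by $d$. Its branch values are among the four corners of the pillow.

Let $F=f^s$. Let $\phi$ be one of the $m^s$ similarities that invert $F$ on $T$, and write $\phi(x_0+x)=x_0+\varphi^{-1}x$, where $x_0$ is its fixed point. Put $T'=T-x_0$. The formula
$$L(x)=F^k(x_0+\varphi^{-k}x)\qquad\text{whenever }\varphi^{-k}x\in T'\tag{5}$$
defines a linearizer of $F$ at $x_0$, with $L(T')=T$. The set
$$X=L^{-1}(J)=\bigcup_{k\ge0}\varphi^k(J-x_0)$$
is closed, unbounded and $\varphi$-invariant. It is an increasing union of similar copies of $J$.

### 3.2. An inverse branch on a cone

**Lemma 3.** *We can choose $s$, $\phi$ and a closed disc $\Delta\subset S^2$ so that, with $\mathcal C=\{t\theta:t\ge2,\ \theta\in\Delta\}$, the following hold.*

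1. *There is a continuous map $\ell:\mathcal C\to\mathbb R^3$ with $L\circ\ell=\mathrm{id}$.*
2. *The set $X\cup\ell(\mathcal C)$ misses $\Psi(\mathcal K)$. Here $\mathcal K$ is an open convex round cone with vertex $0$, and $\Psi$ is a sense-preserving bi-Lipschitz homeomorphism of $\mathbb R^3$ that fixes $0$ and is smooth elsewhere.*

*Proof.* **A periodic direction.** Let $V\subset S^2$ consist of the four corners and the radial projection of $(f(B_f)\cup f^2(B_f))\cap Q$. This compact set lies in finitely many rectifiable curves.

The image of $(d^s-1)^{-1}\mathbb Z^2$ in the pillow has at least $(d^s-1)^2/2$ points. They are $d^{-s}$-separated, permuted by $p$, and fixed by $p^s$. Only $O(d^s)$ of them lie in $V$, so only $O(sd^s)$ have an orbit meeting $V$. For large $s$ we can therefore choose one of them, $\theta_0$, whose cycle misses $V$.

Let $\Delta$ be a small flat disc about $\theta_0$. The branches $q_k$ of $p^{-k}$ along the cycle are contractions. They map $\Delta$ into $S^2\setminus V$, and $q_s(\Delta)\subset\Delta$.

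**Lifting the cone.** We construct continuous maps $\tau_k:\mathcal C\to\mathbb R^3$ with $\tau_0=\mathrm{id}$, $f\circ\tau_{k+1}=\tau_k$, and
$$\tau_k(t\theta)=t^{1/d^k}q_k(\theta)\qquad\text{for }t\ge2^{d^k}.\tag{6}$$
The set $\mathcal C$ is simply connected, and $f$ is a covering over $\mathbb R^3\setminus f(B_f)$. So for the inductive step it suffices to check that no point $y\in\tau_k(\mathcal C)$ lies in $f(B_f)$. There are three cases.

* If $|y|\ge2$, then (6) applies, so $y/|y|\notin V$. Hence $y\notin f(B_f)$.
* If $y\in B(2)\setminus\operatorname{int}T$, then $f(y)\in Q\cap\tau_{k-1}(\mathcal C)$ has direction outside $V$. Hence $f(y)\notin f^2(B_f)$.
* If $y\in\operatorname{int}T$, then $y\notin f(B_f)$ by (F1).

Uniqueness of lifts now gives
$$\tau_{k+s}(t^{d^s}\theta)=\tau_k(t\,q_s(\theta))\qquad(t\ge2,\ \theta\in\Delta).\tag{7}$$

For $k\ge1$, the set $\mathcal C_k=\tau_{ks}^{-1}(T)=\{y\in\mathcal C:|y|\le2^{d^{ks-1}}\}$ is connected. So on it $\tau_{(k+1)s}=\phi\circ\tau_{ks}$ for a single inverse similarity $\phi$ of $F$. By (7) at $t\theta=2\theta_0$, this $\phi$ does not depend on $k$. Use it to define $x_0$, $\varphi$ and $L$. Then
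$$\ell(y)=\varphi^k(\tau_{ks}(y)-x_0)\qquad(y\in\mathcal C_k)$$
does not depend on $k$, and $L\circ\ell=\mathrm{id}$ by (5). This proves part 1. Moreover, (7) gives
$$\ell(t^{d^s}\theta)=\varphi\big(\ell(t\,q_s(\theta))\big).\tag{8}$$

**An omitted cone.** Write $\varphi=\lambda e^{\Theta}$ with $\lambda>1$ and $\Theta$ skew-symmetric. The spiral map $\Psi(x)=e^{\Theta\log_\lambda|x|}x$ is bi-Lipschitz and satisfies $\Psi(\lambda x)=\varphi\Psi(x)$. So the map $\operatorname{pr}(x)=\Psi^{-1}(x)/|x|$, from $\mathbb R^3\setminus\{0\}$ to $S^2$, is locally Lipschitz and $\varphi$-invariant.

Consequently $\operatorname{pr}(X\setminus\{0\})$ is compact and has zero area. The same holds for the curve $\operatorname{pr}\ell([2,2^{d^s}]\,\theta_0)$, which is rectifiable because $f$ is BLD. Choose a small closed round cap in $S^2$ missing both sets.

By (8), $\operatorname{pr}\ell(\mathcal C)=\operatorname{pr}\ell([2,2^{d^s}]\,\Delta)$. After we shrink $\Delta$ about $\theta_0$, this set also misses the cap. Let $\mathcal K$ be the open cone over the interior of the cap. ∎

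### 3.3. The example

Choose closed convex round cones $W\subset\operatorname{int}W^+$ and $W^+\subset\operatorname{int}\mathcal C$, with $W$ a translate of $W^+$ along its axis.

There is a sense-preserving bi-Lipschitz homeomorphism $H$ of $\mathbb R^3$, smooth off the vertex of $W$, that maps $\mathbb R^3\setminus\operatorname{int}W$ into $\mathcal K$. To obtain it, translate the vertex of $W$ to $0$, apply the radial extension of a suitable Möbius map of $S^2$, and translate along the axis of $\mathcal K$.

For small $\varepsilon>0$, the map $h(y)=\Psi(\varepsilon H(y))$ satisfies
$$h(T)\subset T',\qquad X\cup\ell(\mathcal C)\subset E:=h(\operatorname{int}W).\tag{9}$$
Precompose $h$ with a diffeomorphism that fixes $x_0$ and is supported in $\operatorname{int}T$, so that $Dh(x_0)$ becomes the identity. This preserves (9). Define
$$\widetilde f=h\circ F\circ h^{-1},\qquad \widetilde L=h\circ L .$$
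Then $\widetilde f$ is uqr, and its Julia set is the Antoine necklace $h(J)$. Its derivative at the fixed point $h(x_0)$ is $\varphi$. Since $\widetilde f\circ\widetilde L=\widetilde L\circ\varphi$, the map $\widetilde L$ is a linearizer there.

By (9), $\widetilde L$ maps $X\cup T'$ into $T'$, so no point of $X$ escapes. The map $\sigma=\ell\circ h^{-1}$ embeds $E$ in itself, and $\widetilde L\circ\sigma=\mathrm{id}$. For $i\ge0$ put
$$O_i=\sigma^i\big(E\setminus\ell(W)\big),\qquad X_i=\sigma^i(X).$$
These sets have three properties.

* **Each $X_i$ is an unbounded subset of $O_i$ that misses $I(\widetilde L)$.** Indeed, $\widetilde L^i(X_i)=X$, and $X$ misses $\ell(W)$ because $J$ misses $W$.
* **The $O_i$ are open and pairwise disjoint.** The set $\ell(W)$ is closed, being the image of a section of $L$ over a closed set. The map $\sigma$ is injective and open, and $\sigma(E)\subset\ell(W)$.
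* **Each $O_i$ is homeomorphic to $\mathbb R^3$.** Stretching parallel to the axis gives a homeomorphism $W^+\setminus W\to W^+$ that fixes $\partial W^+$ pointwise. Transport it by $\ell$ and extend it by the identity. This gives $O_0\cong E\cong\mathbb R^3$.

### 3.4. Separating a necklace requires a handle

We recall the classical fact that no tame 2-sphere in $S^3\setminus J$ separates $J$, together with its proof. See [He] for the 3-manifold background.

The cores of the $T_j$ form a non-split link, since consecutive cores are linked. The link remains non-split when the axis of $T$ is added. Indeed, a ball that contained the chain and missed the axis would lift to disjoint balls in the universal cover of the complement of the axis, whereas the chain lifts to one infinite chain.

So the link exteriors $S^3\setminus\bigcup\operatorname{int}T_j$ and $T\setminus\bigcup\operatorname{int}T_j$ are irreducible, with incompressible boundary. The exterior of $f^{-k}(T)$ is glued from such pieces along boundary tori, so it too is irreducible. Every sphere that misses $J$ lies in one of these exteriors, and the fact follows.

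**Lemma 4.** *Let $\Sigma$ be a closed oriented surface and let $u:\Sigma\to\mathbb R^3\setminus X_i$ be continuous. If $u^{-1}(O_i)$ has genus zero, then $u$ has the same winding number about all points of $X_i$.*

*Proof.* Any two points $y,y'\in X_i$ lie in $N=\sigma^i(\varphi^k(J-x_0))$ for some $k$. Let $\widehat O\cong S^3$ be the one-point compactification of $O_i$.

We have $\pi_2(\widehat O\setminus N)=0$. Otherwise the sphere theorem gives an essential tame sphere in $\widehat O\setminus N$, which we may take to lie in $O_i$. It separates $N$, by the Schoenflies theorem. Its image under $\sigma^{-i}$ then separates a similar copy of $J$, contrary to the fact above.

Embed $u^{-1}(O_i)$ as an open subset of $S^2$, preserving orientation. The map $u:u^{-1}(O_i)\to O_i$ is proper. So it extends, by the value $\infty$, to a continuous map $\hat u:S^2\to\widehat O\setminus N$.

Join $y$ to $y'$ by a polygonal arc in $O_i$. The difference of the two winding numbers is, up to sign, the intersection number of this arc with $u$. That equals its intersection number with $\hat u$. The latter is zero, because $\hat u$ is null-homotopic in $\widehat O\setminus\{y,y'\}$. ∎

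### 3.5. Expansion

The next argument is modelled on one of Eremenko and Lyubich [EL].

**Lemma 5.** *If an open set $U$ meets $I(\widetilde L)$, then every bounded set lies in some $\widetilde L^k(U)$.*

*Proof.* Let $B^*(x,r)$ denote a ball in the metric $|dx|/|x|$ on $\mathbb R^3\setminus\{0\}$. The map $\varphi$ is an isometry of this metric. We claim that, for some $c_0>0$,
$$L(B^*(x,r))\supset B^*\big(L(x),\,c_0r\log|L(x)|\big)\qquad\text{if }0<r\le1,\ |L(x)|\ge3.\tag{10}$$

Fix a small $\delta>0$. Choose $k$ with $\delta/\lambda<|\varphi^{-k}x|\le\delta$, and put $y=x_0+\varphi^{-k}x$. By (5), $L(B^*(x,r))\supset f^{ks}(B(y,c_1r))$ for a constant $c_1\in(0,\delta)$. We follow this ball along the $f$-orbit of $y$, in three stages.

* While the orbit lies in $f^{-2}(T)$, the map $f$ is an expanding similarity on the $\delta$-ball about the current point. So we lose no radius.
* At most four further steps lead to the first point $z$ of the orbit with $|z|\ge3$, and $|z|\le3^d$. A BLD map takes a small ball to a set containing a ball of comparable radius about the image of the centre [MV, §4]. So the image now contains $B^*(z,c_2r)$, with $c_2>0$ a constant so small that this ball lies outside $B(2)$.
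* In each of the remaining $j$ steps, $f$ is multiplication by $d$ in the flat coordinates $(\log t,\theta)$ of (F3). It therefore multiplies the radii of flat balls by $d$. The flat metric is bi-Lipschitz equivalent to $|dx|/|x|$, and $d^j\ge\log|L(x)|/\log3^d$.

This proves (10). Since $h$ is bi-Lipschitz, it distorts $|dx|/|x|$ by a bounded factor near $\infty$. So for each $\Lambda>1$,
$$\widetilde L(B^*(x,r))\supset B^*(\widetilde L(x),\Lambda r)\qquad(0<r\le1)$$
whenever $|\widetilde L(x)|$ is large enough in terms of $\Lambda$.

Now let $z_k=\widetilde L^k(z_0)\to\infty$ with $z_0\in U$. Taking $\Lambda=2$ shows that $\widetilde L^k(U)\supset B^*(z_k,1)$ for all large $k$. Hence, for any fixed $\Lambda$, we have $\widetilde L^k(U)\supset B^*(z_k,\Lambda)$ for all large $k$.

Choose a torus $T_i$ not containing $x_0$. For a suitable fixed $\Lambda$, the ball $B^*(z_k,\Lambda)$ contains $\varphi^j(T_i-x_0)$, where $j=j(k)\to\infty$. So $\widetilde L^{k+1}(U)\supset h(f^{js}(T_i))$. Finally, $f^{js}(T_i)=f^{js-2}(\overline{B(2)})$ is a ball about $0$ whose radius tends to infinity. ∎

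### 3.6. Conclusion

Suppose that $\Sigma\subset I(\widetilde L)$ is a connected closed surface. By Alexander duality it is orientable, of genus $g$ say, and it bounds a bounded domain $U$.

The domain $U$ meets $I(\widetilde L)$. Suppose not. Then the connected sets $\widetilde L^k(U)$ miss $A(\widetilde L)$, while their closures contain an orbit tending to $\infty$. So they eventually lie outside each domain $G(r)$ from the proof of Theorem 1. This means that $U$ escapes, a contradiction.

By Lemma 5, some $\widetilde L^k(U)$ contains the points $\sigma^i(0)\in X_i$ for $0\le i\le g$. The map $u=\widetilde L^k|_\Sigma$ takes values in $I(\widetilde L)$, so it avoids every $X_i$.

Orient $\Sigma$ as the boundary of $U$. The winding number of $u$ about a point $y\notin u(\Sigma)$ is the number of $\widetilde L^k$-preimages of $y$ in $U$, counted with their positive local indices. It is therefore positive at $\sigma^i(0)$, and zero at distant points of the unbounded set $X_i$.

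By Lemma 4, each of the $g+1$ disjoint open sets $u^{-1}(O_0),\dots,u^{-1}(O_g)$ has positive genus. This is impossible in a surface of genus $g$. ∎

## References

[BDF] W. Bergweiler, D. Drasin, A. Fletcher, *The fast escaping set for quasiregular mappings*, Anal. Math. Phys. 4 (2014); arXiv:1308.2860.

[BR] W. Bergweiler, L. Rempe, *The escaping set in transcendental dynamics*, arXiv:2507.11370.

[EL] A. Eremenko, M. Lyubich, *Dynamical properties of some classes of entire functions*, Ann. Inst. Fourier 42 (1992), 989–1020.

[F] A. Fletcher, *Poincaré linearizers in higher dimensions*, Proc. Amer. Math. Soc. 143 (2015), 2543–2557.

[FS] A. Fletcher, D. Stoertz, *Spiders' webs of doughnuts*, Rev. Mat. Iberoam. 37 (2021). Statements and numbering refer to arXiv:1807.07166.

[FW] A. Fletcher, J.-M. Wu, *Julia sets and wild Cantor sets*, Geom. Dedicata 174 (2015); arXiv:1403.6790.

[H] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.

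[He] J. Hempel, *3-Manifolds*, Princeton University Press, 1976.

[HMM] A. Hinkkanen, G. J. Martin, V. Mayer, *Local dynamics of uniformly quasiregular mappings*, Math. Scand. 95 (2004), 80–100.

[HW] W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton University Press, 1941.

[Ma] V. Mayer, *Uniformly quasiregular mappings of Lattès type*, Conform. Geom. Dyn. 1 (1997), 104–111.

[MP] H. Mihaljević-Brandt, J. Peter, *Poincaré functions with spiders' webs*, Proc. Amer. Math. Soc. 140 (2012); arXiv:1010.0299.

[MV] O. Martio, J. Väisälä, *Elliptic equations and maps of bounded length distortion*, Math. Ann. 282 (1988), 423–443.

[N] D. A. Nicks, *Uniformly quasiregular maps of $\mathbb R^n$ with Cantor Julia sets*, arXiv:2607.22223.

[R] S. Rickman, *Quasiregular Mappings*, Springer, 1993.

[RS] P. J. Rippon, G. M. Stallard, *Fast escaping points of entire functions*, Proc. London Math. Soc. 105 (2012); arXiv:1009.5081.
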